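\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\sbs}{\subset}
\newcommand{\bd}{\partial_{\infty}}
\newcommand{\w}{\omega}
\newcommand{\diam}{\operatorname{diam}}
\begin{document}
\title{Boundaries of CAT(0) Groups and\\ Integrable Measure Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimension and the \v Cech cohomology of the boundary of a CAT(0) group are
invariants of quasi-isometry, but not of measure equivalence. We study how much
integrability a measure equivalence needs in order to preserve them. Suppose two
CAT(0) groups have a cobounded coupling with one cocycle bounded and the other in
$L^p$. It is shown that their boundaries then have the same \v Cech cohomology in
all degrees less than $p$, and hence the same dimension once $p$ exceeds both
dimensions. The exponent in the cohomological statement is optimal for every
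integer $p\geq 1$. It is also shown that an orbit equivalence with stretched
exponential moments preserves the shape of the boundary. The main ingredient is
the theorem that a stationary random self-map with $L^p$ local Lipschitz constants
acts trivially on compactly supported cohomology up to degree $p$, however far it
moves points.
\end{abstract}

\section{Statement of Theorems}

Throughout, $G$ and $H$ are infinite groups acting {\it geometrically} (properly
and cocompactly by isometries) on proper CAT(0) spaces $X$ and $Y$ respectively.
Our reference for such spaces is \cite{BH}. We write $\bd X$ for the boundary with
the cone topology, and $H^*_c$ for cohomology with compact supports. Recall that
$H^k_c(X;\mathbb Z)$ is isomorphic both to $H^k(G;\mathbb ZG)$ and to the reduced
\v Cech cohomology of $\bd X$ in degree $k-1$.

The group $G$ does not determine $\bd X$ up to homeomorphism \cite{CK}. It does
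determine the shape of $\bd X$ (\cite{Be}, \cite{O}). It also determines the
dimension, by the following theorem of Geoghegan and Ontaneda:

\noindent{\bf Theorem 0.} (\cite{GO}). {\it There is a largest integer $d=d(X)$
such that $H^d_c(X;\mathbb Z)\neq 0$, and the covering dimension of $\bd X$ is
$d-1$.}

Combining this with \cite{Ger}, they deduced that the dimension of the boundary is
a quasi-isometry invariant. Here we consider Gromov's measurable counterpart of
quasi-isometry. With no further hypothesis it preserves very little of the
boundary: free groups are measure equivalent to surface groups. So the question is
a quantitative one, and to state it we need some definitions.

A {\it coupling} of $G$ and $H$ is a measure space $(\Sigma,m)$ with a measure
preserving action of $G\times H$, together with sets $F_G$ and $F_H$ of finite
positive measure such that $\Sigma$ is the disjoint union of the sets $xF_G$
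($x\in G$), and also of the sets $yF_H$ ($y\in H$). Each $\w\in\Sigma$ determines
maps $f_\w:G\ra H$ and $g_\w:H\ra G$ by the conditions
$$x^{-1}f_\w(x)^{-1}\w\in F_H,\qquad g_\w(y)^{-1}y^{-1}\w\in F_G .$$
These are the two cocycles of the coupling, written as maps. For $a\in G$ and
$h\in H$ they satisfy
\begin{equation}\label{equiv}
f_{ah\w}(ax)=hf_\w(x),\qquad g_{ah\w}(hy)=ag_\w(y).
\end{equation}

Let $|\cdot|$ denote word length. We say that $f$ is {\it bounded}, or is {\it in
$L^p$}, if for every $x\in G$ the function $\w\mapsto|f_\w(x)|$ on $F_H$ has that
property. We say $f$ has an {\it exponential moment} if for every $x$ there is
$\theta>0$ such that $\exp(\theta|f_\w(x)|)$ is integrable on $F_H$. Using
$\exp(|f_\w(x)|^\theta)$ instead gives the weaker notion of a {\it stretched
exponential moment}. The same terms apply to $g$, with $F_G$ in place of $F_H$.

The coupling is {\it cobounded} if $F_H\sbs SF_G$ for some finite set $S\sbs G$.
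It is {\it mutually cobounded} if, in addition, finitely many $H$-translates of
$F_H$ cover $F_G$. An orbit equivalence between free probability measure
preserving actions gives a coupling with $F_G=F_H$.

\noindent{\bf Theorem 1.} {\it Let $p\geq 1$ be an integer. Suppose $G$ and $H$
have a cobounded coupling in which $f$ is bounded and $g$ is in $L^p$. Then for
almost every $\w$ the map $f_\w$ induces a proper Lipschitz map
$\bar f_\w:X\ra Y$, and
$$\bar f_\w^{\,*}:H^k_c(Y;A)\ra H^k_c(X;A)$$
is an isomorphism for every $k\leq p$ and every abelian group $A$.}

Together with Theorem 0 this gives:

\noindent{\bf Corollary 2.} {\it Under these hypotheses $\bd X$ and $\bd Y$ have
isomorphic \v Cech cohomology in all degrees less than $p$. If $p$ exceeds the
dimensions of both boundaries, then those dimensions are equal.}

\noindent{\bf Example 3.} Let $G$ and $H$ be lattices in a locally compact second
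countable group $L$, with $H$ cocompact. Then $L$ with Haar measure is a coupling,
where $G$ acts on the left and $H$ on the right. If $F_H$ is relatively compact
then $f$ is bounded. If, moreover, the translates of $F_G$ form a locally finite
family, then the coupling is cobounded.

Now let $L$ be the isometry group of real hyperbolic $(p+1)$-space. Take $G$ and
$H$ torsion free, with $G$ not cocompact. Then $G$ is a CAT(0) group (\cite{BH},
Chapter II.11). For the usual fundamental domain, $g$ is in $L^q$ for every real
$q<p$; see the proof of Theorem 3.6 of \cite{Sh1}, and \cite{BFS}. Indeed, the
part of a cusp beyond depth $t$ has measure $O(e^{-pt})$, and at depth $t$ the
cocycle has length $O(e^t)$. The group $G$ has a finite classifying space and
cohomological dimension $p$, so $H^p(G;\mathbb ZG)\neq0$. On the other hand
$H^p(H;\mathbb ZH)=0$.

Thus, {\it for every $p$, the hypothesis $L^p$ in Theorem 1 cannot be weakened to
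``$L^q$ for all $q<p$''}. In the other direction, Theorem 1 shows that the natural
coupling is as integrable as it can be: these two groups have no cobounded
coupling at all with $f$ bounded and $g$ in $L^p$.

The non-vanishing part of Theorem 0 has a geometric consequence:

\noindent{\bf Corollary 4.} {\it If $p\geq d(Y)$ in Theorem 1, then $f_\w(G)$ is
coarsely dense in $H$ for almost every $\w$. In particular, if such a coupling
comes from two lattices as in the first paragraph of Example 3, then $G$ is
cocompact in $L$.}

In our second theorem neither cocycle need be bounded, and the conclusion is
stronger.

\noindent{\bf Theorem 5.} {\it Suppose $G$ and $H$ have a mutually cobounded
coupling such that either (i) both $f$ and $g$ have stretched exponential moments,
or (ii) one of them has an exponential moment and the other is in $L^p$ for all
finite $p$. Then $X$ and $Y$ have the same proper homotopy type.}

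The space $X\cup\bd X$ is an absolute retract in which $\bd X$ is a $Z$-set.
Hence the proper homotopy type of $X$ determines the shape of $\bd X$; see
\cite{Gu} and \cite{GM}. So we have:

\noindent{\bf Corollary 6.} {\it The shape and the covering dimension of the
boundary of a CAT(0) group are invariant under orbit equivalences with stretched
exponential moments.}

The idea of carrying cohomology across a coupling is well established. Shalom
\cite{Sh2} and Sauer \cite{Sa} used it for bounded cocycles in their work on
cohomological dimension. Bader, Furman and Sauer \cite{BFS} used it for integrable
cocycles to prove rigidity of lattices in real hyperbolic spaces. Under
integrability hypotheses, conclusions much stronger than ours are also known for
groups of polynomial growth \cite{Au}, for free groups \cite{Bo}, and for many
right-angled Artin groups \cite{HH}. Couplings with one bounded cocycle, and
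couplings with exponential moments, were studied by Delabie, Koivisto,
Le~Ma\^\i tre and Tessera \cite{DKLT}. They showed that cobounded
$(L^p,L^\infty)$ couplings preserve hyperbolicity when $p$ is large. The theorems
above apply to arbitrary CAT(0) groups, and the exponent in Theorem 1 depends only
on the degree.

Two things are not proved here. First, we would like to have Theorem 5 when $f$
and $g$ are only assumed to be in $L^p$ for large $p$. Our argument falls short of
this, for the reason given in Remark 2.5. Secondly, we do not know whether groups
satisfying the hypotheses of Theorem 5, or of the second sentence of Corollary 2,
must be quasi-isometric.

\section{Proofs.}

We begin with some constructions used in both theorems. Fix base points $o\in X$
and $o'\in Y$. Fix $r$ so that the open balls of radius $r/2$ about the points of
$Go$ cover $X$, and those about the points of $Ho'$ cover $Y$. The letter $C$
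denotes constants which may change from line to line but never depend on $\w$.
We suppress the coefficient group $A$; none of the null sets below depends on it.

For $x\in G$ let $B_x$ be the open ball of radius $r$ about $xo$. Let $P$ be the
nerve of the indexed family $(B_x)_{x\in G}$. This is a locally finite,
finite-dimensional simplicial complex with vertex set $G$, on which $G$ acts
cocompactly. We regard its points as probability measures on $G$ and use the
$\ell^1$ metric. Define $\pi_X:X\ra P$ by giving $x$ a weight proportional to
$\max\{0,r-d(q,xo)\}$ in $\pi_X(q)$. This map is equivariant, proper and
Lipschitz. In the same way we get a complex $Q$ with vertex set $H$ and a map
$\pi_Y:Y\ra Q$.

A finitely supported probability measure $\mu$ on a complete CAT(0) space has a
{\it barycenter}, the point minimizing $\int d(\cdot,q)^2\,d\mu(q)$. The barycenter
is 1-Lipschitz for the $L^1$ Wasserstein distance (\cite{St}, Theorem 6.3). We need
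two consequences for measures $\mu,\nu$ supported on a set of diameter $D$. Their
barycenters are at most $D\|\mu-\nu\|_1$ apart, and each barycenter is within $D$
of every point of the set.

Define $s_X:P\ra X$ and $\hat f_\w:P\ra Y$ by sending $\mu$ to the barycenters of
$\sum\mu(x)\delta_{xo}$ and $\sum\mu(x)\delta_{f_\w(x)o'}$ respectively. Define
$s_Y:Q\ra Y$ and $\hat g_\w:Q\ra X$ similarly, and put
$$\bar f_\w=\hat f_\w\pi_X:X\ra Y,\qquad \bar g_\w=\hat g_\w\pi_Y:Y\ra X .$$
These maps are continuous and inherit the equivariance (\ref{equiv}).

Two maps into a CAT(0) space are joined by the {\it geodesic homotopy}, which moves
each point along a segment at constant speed. By convexity of the metric, if both
maps are $\Lambda$-Lipschitz then so is every stage of the homotopy. The {\it track}
of a simplex $\sigma$ is the image of $\sigma\times[0,1]$. Since $s_X\pi_X$ moves
points a bounded distance, it is properly homotopic to the identity. The same holds
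for $s_Y\pi_Y$. Hence on $H^*_c$ we have
\begin{equation}\label{dom}
\pi_X^*s_X^*=1,\qquad \pi_Y^*s_Y^*=1 .
\end{equation}

We measure the stretching of $f_\w$ and $g_\w$ by the functions
\begin{align*}
\ell_n(\w)&=1+\diam\{f_\w(x)o' \mid d(xo,o)\leq n\},\\
\lambda_n(\w)&=1+\diam\{g_\w(y)o \mid d(yo',o')\leq n\}.
\end{align*}
The first is $H$-invariant and the second is $G$-invariant. We have $f_\w(1)=1$ on
$F_H$ and $g_\w(1)=1$ on $F_G$. So, for fixed $n$, each integrability hypothesis on
$f$ passes to $\ell_n|F_H$, and each one on $g$ passes to $\lambda_n|F_G$. On every
simplex containing the vertex $1$, the map $\hat f_\w$ is $\ell_{2r}(\w)$-Lipschitz
and $\hat g_\w$ is $\lambda_{2r}(\w)$-Lipschitz.

If $F_H\sbs SF_G$ then directly from the definitions
\begin{equation}\label{cob}
g_\w f_\w(x)\in xS,\qquad\mbox{and}\qquad
\int_{F_H}\phi\,dm\leq|S|\int_{F_G}\phi\,dm
\end{equation}
for every $G$-invariant function $\phi\geq 0$. The last integral is unchanged when
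$\phi$ is translated by an element of $H$, because each $H$-translate of $F_G$ is
again a fundamental domain for $G$.

We will repeatedly use the following count. Let $\sigma$ be a simplex of $P$ or $Q$
of dimension at most $j$, and let $\Lambda,\Lambda'\geq1$. Consider a map from
$\sigma\times[0,1]$ to $X$ which is $\Lambda$-Lipschitz in the first variable and
$\Lambda'$-Lipschitz in the second. Then
\begin{equation}\label{count}
\mbox{its image meets at most $C\Lambda^j\Lambda'$ of the balls $B_x$.}
\end{equation}
Indeed, the domain is a union of $C\Lambda^j\Lambda'$ sets whose images have
diameter at most 1. In particular, a $\Lambda$-Lipschitz image of $\sigma$ meets at
most $C\Lambda^j$ of the balls. The same holds in $Y$.

To turn this count into properness we use the mass transport principle (compare
\cite{BLPS}). The families of sets to which we apply it are measurable, since in the
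proofs of the theorems each set is determined by finitely many values of $f_\w$ and
$g_\w$.

\noindent{\bf Lemma 2.1.} {\it (i) Let $E_\w(y)\sbs G$, for $y\in H$ and
$\w\in\Sigma$, be a measurable family with $E_{ah\w}(hy)=aE_\w(y)$. Then
$$\int_{F_H}\#\{y\mid 1\in E_\w(y)\}\,dm=\int_{F_G}|E_\w(1)|\,dm .$$
(ii) Let $G$ act on a finite measure space $(\Omega,m)$, preserving the measure. Let
$E_\w(x)\sbs G$, for $x\in G$ and $\w\in\Omega$, be a measurable family with
$E_{a\w}(ax)=aE_\w(x)$. Then
$$\int_{\Omega}\#\{x\mid 1\in E_\w(x)\}\,dm=\int_{\Omega}|E_\w(1)|\,dm .$$
In either case, if the right side is finite then, for almost every $\w$, each
element of $G$ lies in only finitely many members of the family $E_\w(\cdot)$.}

\noindent{\bf Proof.} In (i) let $W=\{\w\in\Sigma\mid 1\in E_\w(1)\}$. Then
$1\in E_\w(y)$ means $y^{-1}\w\in W$, and $x\in E_\w(1)$ means $x^{-1}\w\in W$. So
both sides equal $m(W)$. In (ii), $1\in E_\w(x)$ means
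$x^{-1}\in E_{x^{-1}\w}(1)$; now sum over $x$ and use invariance of the measure.
The last statement follows for the element 1, because the left integrand in (i) is
$H$-invariant. It follows for all other elements by translation. q.e.d.

Call a map $u:P\ra X$ {\it $p$-proper} if its restriction to the $p$-skeleton
$P^{(p)}$ is proper. Such a map induces $u^*:H^k_c(X)\ra H^k_c(P)$ for $k\leq p$, as
follows. Order the vertices of $P$, so that each simplex becomes a singular simplex.
A compactly supported singular $k$-cochain $c$ on $X$ gives the simplicial cochain
$u^\#c:\sigma\mapsto c(u|\sigma)$. This has finite support when $k\leq p$, and
$u^\#$ commutes with coboundaries in all degrees. We use the same terms for $Q$ and
$Y$.

For $k\leq p$ the restriction $H^k_c(P)\ra H^k_c(P^{(p)})$ is injective, and it takes
$u^*[c]$ to the usual pull-back of $[c]$ by $u|P^{(p)}$. It follows that
\begin{equation}\label{nat}
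(vj)^*=j^*v^*
\end{equation}
whenever $v:Q\ra X$ is $p$-proper and $j:P\ra Q$ is a proper map taking $P^{(p)}$
into $Q^{(p)}$.

\noindent{\bf Lemma 2.2.} {\it If $g$ is in $L^p$ then $\hat g_\w$ is $p$-proper for
almost every $\w$. The same holds for $f$ and $\hat f_\w$.}

\noindent{\bf Proof.} Let $E_\w(y)$ be the set of $x\in G$ such that $B_x$ meets
$\hat g_\w(\sigma)$ for some simplex $\sigma\ni y$ of dimension at most $p$. By
(\ref{count}), $|E_\w(1)|\leq C\lambda_{2r}(\w)^p$. Now apply Lemma 2.1(i). q.e.d.

The next proposition is the main step. It makes no assumption on how far $u_\w$ moves
points, so Lemma 2.1 cannot be applied directly to the geodesic homotopy.

\noindent{\bf Proposition 2.3.} {\it Let $G$ act on a finite measure space
$(\Omega,m)$, preserving the measure. Let $u_\w:P\ra X$ be a measurable family of
maps with $u_{a\w}(az)=au_\w(z)$. Suppose $u_\w$ is $\Lambda(\w)$-Lipschitz on each
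simplex containing the vertex $1$, where $\Lambda\geq1$ and $\Lambda\in L^p(\Omega)$.
Then for almost every $\w$ the map $u_\w$ is $p$-proper, and $u_\w^*=s_X^*$ on
$H^k_c(X)$ for all $k\leq p$.}

\noindent{\bf Proof.} That $u_\w$ is $p$-proper follows as in Lemma 2.2, using Lemma
2.1(ii). Write
$$\Lambda_\w(x)=\Lambda(x^{-1}\w),\qquad \Delta_\w(x)=d(xo,u_\w(x)),\qquad
\kappa=2+2r .$$
If $x$ and $x'$ lie in a common simplex then
$|\Delta_\w(x)-\Delta_\w(x')|\leq\kappa\Lambda_\w(x)$. For a positive integer $R$,
call the vertex $x$ {\it $R$-critical} if
$|\Delta_\w(x)-R|\leq\kappa\Lambda_\w(x)$.

Consider the geodesic homotopy from $s_X$ to $u_\w$. Let $E_\w(x)$ be the set of $x'$
such that $B_{x'}$ meets the track of some simplex $\sigma\ni x$ of dimension at most
$p-1$. On such a simplex the speed of the homotopy is at most
$\Delta_\w(x)+C\Lambda_\w(x)$. So (\ref{count}) gives
\begin{equation}\label{track}
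|E_\w(x)|\leq C\Lambda_\w(x)^{p-1}\bigl(\Delta_\w(x)+\Lambda_\w(x)\bigr).
\end{equation}

\noindent{\bf Claim 1.} {\it For almost every $\w$, every $R$ and every $x'\in G$,
there are only finitely many $x$ with $\Delta_\w(x)\leq R$ and $x'\in E_\w(x)$.}

Apply Lemma 2.1(ii) to the family which equals $E_\w(x)$ when $\Delta_\w(x)\leq R$
and is empty otherwise. By (\ref{track}) its size at $x=1$ is at most
$CR\Lambda^p$, which is integrable.

\noindent{\bf Claim 2.} {\it There is a sequence $R_i\ra\infty$ with the following
property. For almost every $\w$ and every $x'\in G$, if $i$ is large then no
$R_i$-critical vertex $x$ has $x'\in E_\w(x)$.}

Let $\Omega_R$ be the set of $\w$ for which the vertex 1 is $R$-critical. By
(\ref{track}),
$$e(R):=\int_{\Omega_R}|E_\w(1)|\,dm\ \leq\
CR\int_{\Omega_R}\Lambda^{p-1}dm+C\int_{\Omega_R}\Lambda^{p}\,dm .$$
Each $\w$ lies in at most $2\kappa\Lambda(\w)+1$ of the sets $\Omega_R$. Hence the
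last integral tends to 0 as $R\ra\infty$, by dominated convergence. For the same
reason,
$$\sum_{R}\int_{\Omega_R}\Lambda^{p-1}dm\ \leq\ C\int_\Omega\Lambda^p\,dm<\infty .$$
Since $\sum 1/R$ diverges, it follows that $\liminf e(R)=0$. Choose $R_i\ra\infty$
with $\sum e(R_i)<\infty$. By Lemma 2.1(ii), $e(R)$ is the integral of the number of
$R$-critical $x$ with $1\in E_\w(x)$. So for almost every $\w$ that number is zero
when $R=R_i$ and $i$ is large. This is Claim 2 for $x'=1$, and the general case
follows by translation.

Now fix $\w$ for which $u_\w$ is $p$-proper and both Claims hold. Since $H^0_c(X)=0$
we may assume $1\leq k\leq p$. Let $c$ be a singular $k$-cocycle which vanishes on
all chains missing the compact set $K$. Put $z=u_\w^\#c-s_X^\#c$; this cochain has
finite support. Evaluating $c$ on the prisms of the geodesic homotopy gives a
simplicial $(k-1)$-cochain $v$ with $\delta v=z$. We have $v(\sigma)=0$ unless the
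track of $\sigma$ meets $K$. The support of $v$ may be infinite, so we cut it off.

The set $K$ is covered by finitely many balls $B_{x'}$. So we can choose $R=R_i$
large enough that

(a) $v(\sigma)=0$ whenever $\sigma$ has an $R$-critical vertex (Claim 2), and

(b) $\Delta_\w\leq R$ at every vertex of every simplex in the support of $z$.

\noindent Let $v'(\sigma)=v(\sigma)$ if $\Delta_\w\leq R$ at all vertices of
$\sigma$, and let $v'(\sigma)=0$ otherwise. By Claim 1, $v'$ has finite support.

Let $\tau$ be a $k$-simplex. If $\Delta_\w\leq R$ at all its vertices, then
$\delta v'(\tau)=\delta v(\tau)=z(\tau)$. Otherwise $z(\tau)=0$ by (b), and there
are two cases. If $\Delta_\w>R$ at all vertices of $\tau$, then $v'$ vanishes on its
faces by definition. If $\tau$ has vertices of both kinds, then every vertex of
$\tau$ is $R$-critical, so $v'$ vanishes on its faces by (a). Thus $\delta v'=z$,
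and $u_\w^*[c]=s_X^*[c]$. q.e.d.

\noindent{\bf Proof of Theorem 1.} Since $f$ is bounded, we can discard an invariant
null set so that the maps $f_\w$ are Lipschitz with a common constant. Then the same
is true of the maps $\bar f_\w$, and of the restrictions of $\hat f_\w$ to simplices.
By (\ref{cob}) the fibers of $f_\w$ have at most $|S|$ elements. Hence $\hat f_\w$
and $\bar f_\w$ are proper. By Lemma 2.2 we may assume that $\hat g_\w$ is
$p$-proper. Let $k\leq p$.

We first prove injectivity. Let $u_\w=\bar f_\w\hat g_\w:Q\ra Y$. By (\ref{equiv})
this map depends only on the $G$-orbit of $\w$. So we have an $H$-equivariant family
of maps parametrized by the finite measure space $G\backslash\Sigma\cong F_G$. On
simplices containing 1 its Lipschitz constant is at most $C\lambda_{2r}(\w)$, which
is in $L^p$. Proposition 2.3, applied to $H$ and $Y$, gives
$$\hat g_\w^{\,*}\bar f_\w^{\,*}=s_Y^*\quad\mbox{on }H^k_c(Y)$$
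for almost every $\w$. By (\ref{dom}), $s_Y^*$ is injective. Hence so is
$\bar f_\w^{\,*}$.

We now prove surjectivity. The maps $\pi_Y\hat f_\w:P\ra Q$ are uniformly Lipschitz
on simplices. The open vertex stars of $Q$ have a positive Lebesgue number, since $Q$
is finite-dimensional. So there is $N$, independent of $\w$, such that
$\pi_Y\hat f_\w$ has a simplicial approximation $j_\w$ defined on the $N$th
barycentric subdivision of $P$. The map $j_\w$ is properly homotopic to
$\pi_Y\hat f_\w$, and it takes $P^{(p)}$ into $Q^{(p)}$. Hence $\hat g_\w j_\w$ is
$p$-proper.

\noindent{\bf Claim.} {\it For almost every $\w$, $(\hat g_\w j_\w)^*=s_X^*$ on
$H^k_c(X)$.}

The maps $j_\w$ need not be equivariant, so we consider all the candidates at once.
For a simplex $\sigma\ni x$, let $J_\w(x,\sigma)$ be the set of simplicial maps from
the $N$th subdivision of $\sigma$ to $Q$ which use only vertices $y$ with
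$d(yo',f_\w(x)o')\leq n$. For a suitable constant $n$, this set always contains
$j_\w|\sigma$. It has at most $C$ elements.

Let $E_\w(x)$ be the set of $x'$ such that $B_{x'}$ meets the track of the geodesic
homotopy from $s_X|\sigma$ to $\hat g_\w i$, for some $\sigma\ni x$ of dimension at
most $p-1$ and some $i\in J_\w(x,\sigma)$. This is a $G$-equivariant family
parametrized by $H\backslash\Sigma\cong F_H$.

Take $\w\in F_H$ and $x=1$. Then $f_\w(1)=1$, and $g_\w(1)\in S$ by (\ref{cob}). Each
map $\hat g_\w i$ is $C\lambda_n(\w)$-Lipschitz, and its image lies within
$\lambda_n(\w)$ of $g_\w(1)o$. So the homotopy has speed at most $C\lambda_n(\w)$,
and (\ref{count}) gives $|E_\w(1)|\leq C\lambda_n(\w)^p$. This is integrable on
$F_H$ by (\ref{cob}). By Lemma 2.1(ii), for almost every $\w$ the geodesic homotopy
from $s_X$ to $\hat g_\w j_\w$ is proper on $P^{(p-1)}\times[0,1]$. Evaluating a
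compactly supported $k$-cocycle $c$ on its prisms therefore gives a finitely
supported cochain, whose coboundary is $(\hat g_\w j_\w)^\#c-s_X^\#c$. The Claim
follows.

By (\ref{nat}), the Claim and (\ref{dom}), on $H^k_c(X)$ we have
$$\bar f_\w^{\,*}\,\pi_Y^*\,\hat g_\w^{\,*}
=\pi_X^*(\pi_Y\hat f_\w)^*\hat g_\w^{\,*}
=\pi_X^*\,j_\w^*\,\hat g_\w^{\,*}
=\pi_X^*(\hat g_\w j_\w)^*=\pi_X^*s_X^*=1 .$$
So $\bar f_\w^{\,*}$ is surjective. q.e.d.

\noindent{\bf Proof of Corollary 4.} By Theorem 0 there is a non-zero class in
$H^{d(Y)}_c(Y;\mathbb Z)$, represented by a cocycle supported in some compact set
$K$. For each $y\in H$ its translate is non-zero and is supported in $yK$. By Theorem
1 the translate has non-zero pull-back, so $\bar f_\w(X)$ meets $yK$. Since
$\bar f_\w(X)$ lies in a bounded neighborhood of $f_\w(G)o'$, we get $H=f_\w(G)T$ for
some finite set $T$.

In the case of lattices, the definition of $f_\w$ reads $\w f_\w(x)\in xF_H$, and $L$
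is the union of the right translates $F_Hy$. Taking inverses gives $L=HF_H^{-1}$.
Therefore
$$L=\w HF_H^{-1}\sbs G\cdot F_HTF_H^{-1},$$
and the set $F_HTF_H^{-1}$ is relatively compact. q.e.d.

For Theorem 5 we must control the stretching of $g_\w$ on a ball whose radius depends
on $f_\w$. For $\w\in F_H$ write
$$\ell(\w)=\ell_{2r}(\w),\qquad D(\w)=\lambda_{\ell(\w)+r}(\w).$$

\noindent{\bf Lemma 2.4.} {\it Suppose the coupling is cobounded, and that $f$ and
$g$ are in $L^p$ for all finite $p$. Suppose also that either $g$ has a stretched
exponential moment or $f$ has an exponential moment. Then $D\in L^p(F_H)$ for all
finite $p$.}

\noindent{\bf Proof.} Choose $n_0$ so that the elements $y$ with
$d(yo',o')\leq n_0$ generate $H$, and write $\lambda=\lambda_{n_0}$. Following words
in these generators, we see that for $n\geq1$
$$\lambda_{n+r}(\w)\leq Cn\,\max\{\lambda(y^{-1}\w)\mid |y|\leq Cn\}.$$
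The number of such $y$ is at most exponential in $n$. So (\ref{cob}), and the
sentence following it, give
$$m\{\w\in F_H\mid D>t\}\ \leq\ m\{\w\in F_H\mid \ell>n\}
+e^{Cn}\,m\{\w\in F_G\mid \lambda>t/(Cn)\}$$
for all $n\geq 1$ and $t>0$. Given $q$, it is enough to choose $n$ as a function of
$t$ so that the right side is $O(t^{-q})$.

Suppose $g$ has a stretched exponential moment. Then for some $0<\theta\leq1$ the
measure of $\{\w\in F_G\mid\lambda>t\}$ is $O(\exp(-t^\theta))$. Take
$n=t^{\theta/4}$. The second term is
$O(\exp(Ct^{\theta/4}-t^{3\theta/4}/C))$. The first term decays faster than every
power of $t$, because $\ell$ has all moments.

Suppose instead that $f$ has an exponential moment. Take $n=M\log t$, with $M$ so
large that the first term is $O(t^{-q})$. Then $e^{Cn}=t^{CM}$, and the second term
is $O(t^{-q})$ because $\lambda$ has all moments. q.e.d.

\noindent{\bf Proof of Theorem 5.} Under either hypothesis, $f$ and $g$ are in $L^p$
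for all finite $p$. Moreover Lemma 2.4 applies both as stated and with the roles of
$G$ and $H$ exchanged. Since $P$ and $Q$ are finite-dimensional, Lemma 2.2 shows that
$\hat f_\w$ and $\hat g_\w$ are proper for almost every $\w$. Hence so are
$\bar f_\w$ and $\bar g_\w$.

Let $u_\w=\bar g_\w\hat f_\w:P\ra X$. This is a $G$-equivariant family parametrized
by $H\backslash\Sigma\cong F_H$. Let $\w\in F_H$, and let $\sigma$ be a simplex
containing 1. The map $\hat f_\w$ is $\ell(\w)$-Lipschitz on $\sigma$, and it takes
$\sigma$ into the ball of radius $\ell(\w)$ about $o'$. On that ball $\bar g_\w$ is
$CD(\w)$-Lipschitz, with image within $D(\w)$ of $g_\w(1)o$. Also $g_\w(1)\in S$.

So, by (\ref{count}), the track of $\sigma$ under the geodesic homotopy from $s_X$ to
$u_\w$ meets at most $C(\ell(\w)D(\w))^{1+\dim P}$ of the balls $B_x$. This function
is integrable on $F_H$, by Lemma 2.4 and the Cauchy--Schwarz inequality. By Lemma
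2.1(ii) the homotopy is proper on all of $P\times[0,1]$, for almost every $\w$.

Composing with $\pi_X$, we find that $\bar g_\w\bar f_\w$ is properly homotopic to
$s_X\pi_X$, and hence to the identity of $X$. By symmetry $\bar f_\w\bar g_\w$ is
properly homotopic to the identity of $Y$ for almost every $\w$. Any $\w$ outside
these null sets gives the required proper homotopy equivalence. q.e.d.

\noindent{\bf Remark 2.5.} In the proof of Theorem 5, only Lemma 2.4 uses more than
polynomial moments. The difficulty is that $f_\w$ and $g_\w$ are not independent.
When $H$ has exponential growth, the images under $\hat f_\w$ of exponentially many
simplices may pass through one of the rare places where $g_\w$ stretches a great deal.
Thus moment bounds on $f$ and $g$ separately do not obviously give any moment bound on
the composition. We do not know whether the conclusion of Theorem 5 can actually fail
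for this reason.

\end{document}
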